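# A Short Proof of Smith's Bifurcation Theorem for the Allen-Cahn Equation

Claude

*Autonomous unpublished manuscript*

**Abstract:** We use Picone's identity and the classical Morse inequalities to give a short proof of Smith's theorems on the solution sets of the Allen-Cahn Equation. The proof also covers surfaces.

## 1 - Introduction.

**1.1 - Main Results.** Throughout, $M$ is a closed, connected manifold of dimension $n\geqslant 2$. Given a Riemannian metric $g$ and a number $\epsilon>0$, the **Allen-Cahn Operator** and its linearisation at a function $u$ are:

$$\mathrm{AC}_{\epsilon,g}(u):=-\epsilon\Delta_gu+u^3-u,\qquad L:=L_{\epsilon,g,u}:=-\epsilon\Delta_g+3u^2-1.$$

The equation $\mathrm{AC}_{\epsilon,g}(u)=0$ originates in the theory of phase boundaries (c.f. [2]). Smith showed in [14] that, for generic metrics, it acquires solutions of each Morse index in turn as $\epsilon$ decreases. This note gives a short, self-contained proof of both main theorems of that paper.

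Let $\mathcal M$ be the space of smooth metrics on $M$ with the $C^\infty$ topology. A property holds for **generic** $g$ if it holds outside a countable union of closed, nowhere dense subsets of $\mathcal M$. Following [14], the **solution space** and its **singular set** are:

$$\mathcal Z_g:=\{(\epsilon,u)\in\,]0,\infty[\,\times C^\infty(M)\mid \mathrm{AC}_{\epsilon,g}(u)=0\},\qquad \mathrm{Sing}_g:=\{(\epsilon,0)\mid\epsilon^{-1}\in\mathrm{Spec}(-\Delta_g)\}.$$

We write $e_g:\mathcal Z_g\to\,]0,\infty[$ for the map $(\epsilon,u)\mapsto\epsilon$, and $\mathcal Z_{\epsilon,g}$ for the set of solutions with parameter $\epsilon$. A solution is **non-degenerate** if $\mathrm{Ker}(L)=0$.

**Theorem 1.1.1**

*For generic $g\in\mathcal M$, the set $\mathcal Z_g\setminus\mathrm{Sing}_g$ is a smooth, $1$-dimensional submanifold of $]0,\infty[\,\times C^\infty(M)$ on which $e_g$ has only non-degenerate critical points. Furthermore:*

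*(1) $\mathcal Z_{\epsilon,g}$ is finite whenever $\epsilon^{-1}\notin\mathrm{Spec}(-\Delta_g)$; and*

*(2) the numbers $\epsilon^{-1}\notin\mathrm{Spec}(-\Delta_g)$ for which $\mathcal Z_{\epsilon,g}$ contains a degenerate solution form a discrete subset of $]0,\infty[\,\setminus\mathrm{Spec}(-\Delta_g)$.*

The **Morse index** of a solution, $\mathrm{Index}(u)$, counts the negative eigenvalues of $L$ with multiplicity. The constant solutions are $\pm1$ and $0$. The first two are always non-degenerate. The third is non-degenerate exactly when $(\epsilon,0)\notin\mathrm{Sing}_g$, and $\mathrm{Index}(0)$ counts the eigenvalues of $-\Delta_g$ below $\epsilon^{-1}$.

**Theorem 1.1.2**

*For generic $g\in\mathcal M$, for every $\epsilon$ with $\epsilon^{-1}\notin\mathrm{Spec}(-\Delta_g)$, and for every $0\leqslant k<\mathrm{Index}(0)$, the set $\mathcal Z_{\epsilon,g}$ contains a pair $\pm u$ of distinct, non-degenerate solutions of Morse index $k$.*

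**Remark:** In [14], the non-degeneracy of the critical points of $e_g$, and with it Theorem 1.1.2, is proven for $n\geqslant3$. The hypothesis $n\geqslant2$ cannot be dropped, since rotations make every non-constant solution on the circle degenerate. $\square$

Smith deduces the second theorem from the first by discarding the degenerate solutions and applying a parity argument to the Morse homology of the parabolic Allen-Cahn Equation. We keep both the discarding and the parity argument, but need no Morse homology. Each degenerate solution is a fold, and so disappears when $\epsilon$ moves in the right direction. Moving $\epsilon$ separately near each fold produces a Morse function whose critical points are exactly the non-degenerate solutions, and the classical Morse inequalities then suffice. Localised perturbations of this kind go back to Marino and Prodi [9], and are applied to the Allen-Cahn energy by Chen and Gaspar [7].

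The main simplification is in the first theorem. In [14], surjectivity is obtained by constructing explicit perturbations of the metric, and folds are treated by perturbing an eigenvalue of $L$. That step breaks down when the gradients of $u$ and of the eigenfunction are everywhere collinear, and this case requires a geometric analysis and a further countable family of transversality arguments. We replace all of this by one calculation, Proposition 2.3.1. It shows that any obstruction $(\psi,\chi)$ to transversality satisfies the pointwise identity:

$$(u^3-u)\psi+(3u^2-1)\chi^2=0.$$

Thus $u$ divides $\chi^2$, and testing the equation against the quotient gives $\chi=0$. This uses the cubic nonlinearity for which the two theorems are stated. We do not treat the more general nonlinearities allowed in Section 2 of [14].

The other tools are known. The transversality scheme is that of Smale [13], Uhlenbeck [15], and Saut and Temam [12]. Andrade, Corona, Piccione and Yuan [3] recently used it to show that the non-constant solutions generically form curves when $n\geqslant2$; their main theorems describe the topology of the branches and do not address the non-degeneracy of folds. We detect folds with the extended system of Moore and Spence [11]. Agostiniani, Rossi and Savaré [1] obtain generic folds in this way when arbitrary lower order terms may be added to the equation. The test function $\chi^2/u$ is Picone's, and we use it in the manner of Brezis and Oswald [5].

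## 2 - The Solution Curve.

**2.1 - Regularity and Compactness.** Fix $p>n$, so that the Sobolev space $W^{k,p}:=W^{k,p}(M)$ is an algebra for $k\geqslant1$. Let $\mathcal M^1$ be the set of $C^1$ metrics, which is open in a separable Banach space. The coefficients of $\Delta_g$ are smooth functions of the $1$-jet of $g$, so $\Delta_g:W^{2,p}\to L^p$ depends smoothly on $g\in\mathcal M^1$.

We use two facts from linear elliptic theory, for smooth $g$ (c.f. [8]). First, $1-\eta\Delta_g:W^{k+2,p}\to W^{k,p}$ is an isomorphism for all $\eta>0$ and $k\geqslant0$. In particular, $L:W^{2,p}\to L^p$ is Fredholm of index $0$. Second, when $u$ is smooth, any distribution $\psi$ with $L\psi$ smooth is itself smooth.

**Proposition 2.1.1**

*Let $g\in\mathcal M$. Every solution in $W^{2,p}$ is smooth, and every continuous (resp. smooth) family of solutions in $]0,\infty[\,\times W^{2,p}$ is continuous (resp. smooth) in $]0,\infty[\,\times C^\infty(M)$. Moreover, $e_g$ is proper.*

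**Proof:** The equation may be written as:

$$u=(1-\Delta_g)^{-1}\big(u+\epsilon^{-1}(u-u^3)\big).\tag{A}$$

For $k\geqslant1$, the right-hand side is a smooth map from $]0,\infty[\,\times W^{k,p}$ to $W^{k+2,p}$, and iterating gives the first assertion.

At a maximum of a solution, $u^3-u=\epsilon\Delta_gu\leqslant0$. Hence $u\leqslant1$, and likewise $u\geqslant-1$. For $\epsilon$ in a compact set, (A) therefore bounds $u$ in $W^{2,p}$. Any sequence of such solutions subconverges in $W^{1,p}$ and so, by (A) again, in $C^\infty(M)$. $\square$

**2.2 - Generic Metrics.** We prove the standard transversality theorem in a form that applies directly to smooth metrics. The letter $A$ always denotes a smooth symmetric $2$-tensor.

**Proposition 2.2.1**

*Let $X$ and $Y$ be separable Banach spaces, and let $\Phi(g,x)$ be a smooth map from an open subset of $\mathcal M^1\times X$ to $Y$. Let $S$ be the set of zeroes of $\Phi$ with $g\in\mathcal M$. Suppose that, at every point of $S$:*

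*(1) $D_x\Phi$ is Fredholm; and*

*(2) no non-zero element of $Y^*$ annihilates both $\mathrm{Im}(D_x\Phi)$ and all the vectors $D_g\Phi(A)$.*

*Then, for generic $g\in\mathcal M$, $D_x\Phi$ is surjective at every zero of $\Phi(g,\cdot)$.*

**Proof:** Choose $z\in S$. By (1) and (2), there is a finite-dimensional space $V$ of smooth tensors such that $D\Phi(z):V\times X\to Y$ is Fredholm and surjective. This remains true on an open neighbourhood $U$ of $z$. The map $(g,x)\mapsto(g,\Phi(g,x))$ is Fredholm on $U$. Since Fredholm maps are locally proper (c.f. [13]), it is proper on some closed neighbourhood $K\subseteq U$ of $z$.

Let $B$ be the set of $g\in\mathcal M$ such that $D_x\Phi$ fails to be surjective at some zero $(g,x)\in K$. By properness, $B$ is closed. To see that it is nowhere dense, take any $g\in\mathcal M$. By the Implicit Function Theorem:

$$N:=\{(A,x)\in V\times X\mid(g+A,x)\in U,\ \Phi(g+A,x)=0\}$$

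is a second countable, finite-dimensional smooth manifold. By Sard's Theorem, the projection $N\to V$ has arbitrarily small regular values $A$. At every point of $N$ above such an $A$, we have $D_g\Phi(V)\subseteq\mathrm{Im}(D_x\Phi)$, so $D_x\Phi$ is surjective. Thus $g+A\notin B$.

By separability, countably many of the neighbourhoods $K$ cover $S$, and the result follows. $\square$

**2.3 - The Vanishing of Obstructions.** Write $\delta_A\Delta_g$ for the derivative of $\Delta_{g+tA}$ at $t=0$.

**Proposition 2.3.1**

*Let $(\epsilon,u)\in\mathcal Z_g$ with $u$ non-constant. Suppose that $\psi,\chi\in C^\infty(M)$ satisfy, for all $A$:*

$$L\chi=0,\qquad L\psi+6u\chi^2=0,\qquad\int_M\big(\psi\,(\delta_A\Delta_g)u+\chi\,(\delta_A\Delta_g)\chi\big)\,\mathrm{dVol}_g=0.\tag{B}$$

*Then $\psi=\chi=0$.*

**Proof:** Define:

$$T:=\tfrac12(du\otimes d\psi+d\psi\otimes du)+d\chi\otimes d\chi,\qquad P:=(u^3-u)\psi+(3u^2-1)\chi^2.$$

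We first show that $P=0$. For any metric $h$, integration by parts gives:

$$\int_M\big(\psi\,\mathrm{AC}_{\epsilon,h}(u)+\chi\,L_{\epsilon,h,u}\chi\big)\,\mathrm{dVol}_h=\int_M\big(\epsilon\,\mathrm{Tr}_h(T)+P\big)\,\mathrm{dVol}_h.$$

Set $h=g+tA$ and differentiate at $t=0$. On the left, the bracket vanishes at $t=0$, so the variation of the volume form contributes nothing, and the derivative is zero by (B). On the right, $\mathrm{Tr}_h(T)$ has derivative $-\langle A,T\rangle$, and $\mathrm{dVol}_h$ has derivative $\frac12\langle A,g\rangle\,\mathrm{dVol}_g$. Since $A$ is arbitrary:

$$2\epsilon\,T=\big(\epsilon\,\mathrm{Tr}_g(T)+P\big)\,g.\tag{C}$$

If $n=2$, taking the trace of (C) gives $P=0$. If $n\geqslant3$, every tangent space contains a vector $\xi\neq0$ with $du(\xi)=d\chi(\xi)=0$. Then $T(\xi,\xi)=0$, so the bracket in (C) vanishes. Hence $T=0$, and again $P=0$.

The identity $P=0$ can be rewritten as:

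$$\chi^2=uw,\qquad\text{where}\quad w:=(u^2-1)\psi+3u\chi^2\in C^\infty(M).$$

Integrating by parts, we obtain:

$$0=\int_M\big(\chi\,L\chi-w\,\mathrm{AC}_{\epsilon,g}(u)\big)\,\mathrm{dVol}_g=\int_M\Big(\epsilon\big(\|d\chi\|^2-\langle du,dw\rangle\big)+2u^2\chi^2\Big)\,\mathrm{dVol}_g.\tag{D}$$

Wherever $u\neq0$, we have $w=\chi^2/u$, which gives Picone's identity:

$$\|d\chi\|^2-\langle du,dw\rangle=\Big\|d\chi-\frac{\chi}{u}\,du\Big\|^2.$$

By continuity, the left-hand side is non-negative on the support of $u$. It is also non-negative off the support, where $du=0$. Thus (D) forces $u\chi=0$, so that $\chi^3=u\chi w=0$.

We are left with $L\psi=0$ and $(u^3-u)\psi=0$. Since $u$ is non-constant, $\psi$ vanishes on a non-empty open set. Aronszajn's theorem (c.f. [4]) states that, on a connected manifold, a solution of $\Delta_g\psi=a\psi$ with $a$ smooth vanishes identically if it vanishes on such a set. Hence $\psi=0$. $\square$

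**2.4 - Folds.** We apply Proposition 2.2.1 to the two smooth maps:

$$F(g,\epsilon,u):=\mathrm{AC}_{\epsilon,g}(u),\qquad G(g,\epsilon,u,\varphi):=\big(\mathrm{AC}_{\epsilon,g}(u),\,L_{\epsilon,g,u}\varphi\big).$$

Here $u,\varphi\in W^{2,p}$, and the targets are $L^p$ and $L^p\times L^p$ respectively. In both cases, $x$ stands for all the variables other than $g$, so that:

$$D_xF(\dot\epsilon,\dot u)=L\dot u-\dot\epsilon\,\Delta_gu,$$

$$D_xG(\dot\epsilon,\dot u,\dot\varphi)=\big(L\dot u-\dot\epsilon\,\Delta_gu,\ L\dot\varphi+6u\varphi\dot u-\dot\epsilon\,\Delta_g\varphi\big).$$

For smooth $g$, both operators are Fredholm of index $1$. Indeed, $L$ has index $0$, the variable $\dot\epsilon$ adds one dimension to the domain, and the remaining terms are compact.

**Proposition 2.4.1**

*For generic $g\in\mathcal M$, and for every $(\epsilon,u)\in\mathcal Z_g$ with $u$ non-constant:*

*(1) $D_xF$ is surjective at $(g,\epsilon,u)$; and*

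*(2) $D_xG$ is surjective at $(g,\epsilon,u,\varphi)$ for every non-zero $\varphi\in\mathrm{Ker}(L)$.*

**Proof:** We identify the dual of $L^p$ with $L^{p/(p-1)}$ using $\mathrm{dVol}_g$, and check Condition (2) of Proposition 2.2.1 for each map.

Restrict $F$ to the open set where $u$ is non-constant. At a zero with $g$ smooth, suppose that $\psi$ annihilates $\mathrm{Im}(D_xF)$ and every $D_gF(A)$. Varying $u$ gives $L\psi=0$, so $\psi$ is smooth. Varying $g$ then gives (B) with $\chi=0$. By Proposition 2.3.1, $\psi=0$.

Restrict $G$ to the open set where $u$ is non-constant, $\varphi\neq0$ and $D_xF$ is surjective. At a zero with $g$ smooth, $\mathrm{Ker}(D_xF)$ is a line containing $\{0\}\times\mathrm{Ker}(L)$, so $\mathrm{Ker}(L)=\mathbb R\varphi$. Suppose that $(\psi,\chi)$ annihilates $\mathrm{Im}(D_xG)$ and every $D_gG(A)$. Varying $\varphi$, $u$ and $g$ in turn gives:

$$L\chi=0,\qquad L\psi+6u\varphi\chi=0,\qquad\int_M\big(\psi\,(\delta_A\Delta_g)u+\chi\,(\delta_A\Delta_g)\varphi\big)\,\mathrm{dVol}_g=0.$$

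In particular, $\chi$ and $\psi$ are smooth. After rescaling $(\psi,\chi)$, either $\chi=0$ or $\chi=\varphi$. In both cases these relations coincide with (B), so $\psi=\chi=0$.

Proposition 2.2.1 therefore applies to both maps, and we intersect the two generic sets. $\square$

**Proof of Theorem 1.1.1:** Let $g$ be as in Proposition 2.4.1. Since $L$ is invertible at the constant solutions outside $\mathrm{Sing}_g$, the operator $D_xF$ is surjective throughout $\mathcal Z_g\setminus\mathrm{Sing}_g$. By the Implicit Function Theorem, this set is locally a smooth graph over the line $\mathrm{Ker}(D_xF)$ in $]0,\infty[\,\times W^{2,p}$. By Proposition 2.1.1, the same holds in $]0,\infty[\,\times C^\infty(M)$.

The differential of $e_g$ vanishes exactly when this line is spanned by a vector of the form $(0,\varphi)$, that is, when $\mathrm{Ker}(L)\neq0$. Thus *the critical points of $e_g$ on the curve are precisely the degenerate solutions*. In particular, they are non-constant.

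Let $s\mapsto(\epsilon(s),u(s))$ be a regular local parametrisation, and suppose that $\epsilon'(0)=\epsilon''(0)=0$. Then $\varphi:=u'(0)$ is non-zero, and differentiating the equation twice at $s=0$ gives:

$$L\varphi=0,\qquad Lu''(0)+6u\varphi^2=0.$$

The kernel of $D_xG$ at $(g,\epsilon(0),u(0),\varphi)$ therefore contains the two independent vectors $(0,0,\varphi)$ and $(0,\varphi,u''(0))$. This is impossible for a surjective operator of index $1$. Hence every critical point of $e_g$ is non-degenerate.

It follows that the critical points of $e_g$ form a closed, discrete subset of the curve, and that every point of the curve is isolated in its fibre. Now let $I\subseteq\,]0,\infty[$ be compact and contain no $\epsilon$ with $\epsilon^{-1}\in\mathrm{Spec}(-\Delta_g)$. By properness, $e_g^{-1}(I)$ is a compact subset of the curve. It therefore has finite fibres and contains finitely many critical points, which proves (1) and (2). $\square$

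**2.5 - The Morse Inequalities.** A functional $J$ satisfies the **Palais-Smale condition** if every sequence along which $J$ is bounded and $DJ\to0$ has a convergent subsequence. We use the classical Morse inequalities in the following form (c.f. Section I.4 of [6], or Chapter 8 of [10]). The term $(-1)^k$ is the alternating sum of the Betti numbers of a contractible space.

**Theorem 2.5.1, Morse Inequalities**

*Let $J$ be a $C^2$ functional on a Hilbert space which is bounded below and satisfies the Palais-Smale condition. Suppose that $J$ has finitely many critical points, all non-degenerate and of finite index, and let $c_k$ be the number of index $k$. Then, for all $k\geqslant0$:*

$$q_k:=c_k-c_{k-1}+\dots+(-1)^kc_0-(-1)^k\geqslant0.\tag{E}$$

Fix $g$ as in Proposition 2.4.1. To work in $H^1:=W^{1,2}(M)$, we make the usual truncation (c.f. [7]). Choose a smooth function $f$ with $f(s)=s^3-s$ for $|s|\leqslant1$, with $sf(s)>0$ for $|s|>1$, and with $f(s)=s$ for $|s|$ large. For $\eta>0$, define:

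$$\mathcal E_\eta(v):=\int_M\Big(\frac\eta2\|dv\|^2+\int_0^vf(s)\,ds\Big)\,\mathrm{dVol}_g.$$

This functional is bounded below. It is $C^2$ on $H^1$, because $f'$ is bounded and continuous and $H^1$ embeds in $L^r$ for some $r>2$. Its derivative is:

$$D\mathcal E_\eta(v)=(1-\eta\Delta_g)v+\big(f(v)-v\big)\in H^{-1}.$$

The operator $1-\eta\Delta_g:H^1\to H^{-1}$ is an isomorphism. The last term stays in a bounded subset of $L^\infty$, and hence in a compact subset of $H^{-1}$. Consequently:

$$\text{every sequence }(v_j)\text{ with }D\mathcal E_\eta(v_j)\to0\text{ subconverges in }H^1.\tag{F}$$

Critical points of $\mathcal E_\eta$ are smooth by elliptic regularity, and take values in $[-1,1]$ by the maximum principle, as in Proposition 2.1.1. They are therefore exactly the elements of $\mathcal Z_{\eta,g}$. The Hessian at such a point is the quadratic form of $L$, so non-degeneracy and index have the same meaning as before.

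**Proposition 2.5.2**

*If $\epsilon^{-1}\notin\mathrm{Spec}(-\Delta_g)$, then there is a functional $J$ on $H^1$ satisfying the hypotheses of Theorem 2.5.1 whose critical points are exactly the non-degenerate elements of $\mathcal Z_{\epsilon,g}$, and which equals $\mathcal E_\epsilon$ near each of them.*

**Proof:** By Theorem 1.1.1 and its proof, $\mathcal Z_{\epsilon,g}$ is finite, and each of its degenerate elements is a strict local extremum of $e_g$. For $u\in\mathcal Z_{\epsilon,g}$, define:

$$\sigma_u:=\begin{cases}0&\text{if }u\text{ is non-degenerate},\\ 1&\text{if }(\epsilon,u)\text{ is a local maximum of }e_g,\\ -1&\text{if }(\epsilon,u)\text{ is a local minimum of }e_g.\end{cases}$$

Choose small, disjoint, closed balls $B_u\subseteq H^1$ centred at these points. Summing radial bump functions, we obtain a smooth function $\beta:H^1\to[-1,1]$, with bounded support and bounded derivative, which equals $\sigma_u$ on each $B_u$. For small $t>0$, define:

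$$J(v):=\mathcal E_{\epsilon+t\beta(v)}(v)=\mathcal E_\epsilon(v)+\frac t2\,\beta(v)\int_M\|dv\|^2\,\mathrm{dVol}_g.$$

The last term is smooth, and both it and its derivative are $O(t)$ uniformly on $H^1$. In particular, $J$ is $C^2$ and bounded below.

By (F), $\|D\mathcal E_\epsilon\|$ is bounded away from zero outside the balls. For small $t$, the same is therefore true of $\|DJ\|$. On $B_u$, we have $J=\mathcal E_{\epsilon+t\sigma_u}$. Hence, by (F) again, $J$ satisfies the Palais-Smale condition.

It remains to find the critical points in each ball. If $u$ is non-degenerate, then $J=\mathcal E_\epsilon$ on $B_u$, and $u$ is the only one. If $u$ is degenerate, there are none for small $t$. Otherwise, there would be points $(\epsilon+t_j\sigma_u,v_j)\in\mathcal Z_g$ with $t_j\downarrow0$ and $v_j\in B_u$. Since $e_g$ is proper and $B_u\cap\mathcal Z_{\epsilon,g}=\{u\}$, they would subconverge in $\mathcal Z_g$ to $(\epsilon,u)$, contradicting the choice of $\sigma_u$. $\square$

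**Proof of Theorem 1.1.2:** Let $c_k$ be the number of non-degenerate elements of $\mathcal Z_{\epsilon,g}$ of index $k$. By Proposition 2.5.2, these numbers satisfy (E). The involution $u\mapsto-u$ preserves $\mathcal Z_{\epsilon,g}$, leaves $L$ unchanged and fixes only $0$. Thus $c_k$ is even for all $k<\mathrm{Index}(0)$. For these $k$, the non-negative integer $q_k$ is then odd, and so at least $1$. Setting $q_{-1}:=1$, we conclude that, for all $0\leqslant k<\mathrm{Index}(0)$:

$$c_k=q_k+q_{k-1}\geqslant2.$$

Any solution counted by $c_k$ forms, together with its negative, the required pair. $\square$

## 3 - Bibliography.

[1] Agostiniani V., Rossi R., Savaré G., On the transversality conditions and their genericity, arXiv:1310.4846

[2] Allen S., Cahn J., A microscopic theory for antiphase boundary motion and its application to antiphase domain coarsening, *Acta Metall.*, **27**, (1979), 1085–1095

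[3] Andrade J. H., Corona D., Piccione P., Yuan S., Global bifurcation and reconnection of branches for the Allen-Cahn equation on closed manifolds, arXiv:2612.07750

[4] Aronszajn N., A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, *J. Math. Pures Appl.*, **36**, (1957), 235–249

[5] Brezis H., Oswald L., Remarks on sublinear elliptic equations, *Nonlinear Anal.*, **10**, (1986), 55–64

[6] Chang K.-C., *Infinite dimensional Morse theory and multiple solution problems*, Birkhäuser, Boston, (1993)

[7] Chen J., Gaspar P., Morse theory for the Allen-Cahn functional, arXiv:2310.17096

[8] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*, Classics in Mathematics, Springer-Verlag, Berlin, (2001)

[9] Marino A., Prodi G., Metodi perturbativi nella teoria di Morse, *Boll. Un. Mat. Ital. (4)*, **11**, (1975), suppl., 1–32

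[10] Mawhin J., Willem M., *Critical point theory and Hamiltonian systems*, Applied Mathematical Sciences, **74**, Springer-Verlag, New York, (1989)

[11] Moore G., Spence A., The calculation of turning points of nonlinear equations, *SIAM J. Numer. Anal.*, **17**, (1980), 567–576

[12] Saut J.-C., Temam R., Generic properties of nonlinear boundary value problems, *Comm. Partial Differential Equations*, **4**, (1979), 293–319

[13] Smale S., An infinite dimensional version of Sard's theorem, *Amer. J. Math.*, **87**, (1965), 861–866

[14] Smith G., Bifurcation of solutions to the Allen-Cahn equation, *J. London Math. Soc.*, **94**, (2016), 667–687. Numbering and comparisons refer to the 2013 preprint, arXiv:1311.2307

[15] Uhlenbeck K., Generic properties of eigenfunctions, *Amer. J. Math.*, **98**, (1976), 1059–1078
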